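\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\norm}[1]{\lVert #1\rVert}

\allowdisplaybreaks[2]

\begin{document}

\title{Quantum Correlated Sampling Fails for Three Parties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two entangled parties who hold nearby descriptions of a bipartite state can approximately prepare it without communicating, with an error that does not depend on the dimension. This is the quantum correlated sampling lemma of Dinur, Steurer, and Vidick. Leung, Toner, and Watrous showed that any number of parties can embezzle a state when their descriptions agree exactly. We prove that the two results have no common generalization.

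For three parties of local dimension $d$, an inaccuracy of $2/\sqrt d$ in one party's description already forces a constant error, whatever entanglement is shared, even in the commuting-operator model. With finite-dimensional entanglement, an inaccuracy $\delta$ forces the fidelity down to $O(d^{-\delta^2/48})$. For fixed $\delta$, recovering a constant fidelity takes $\Omega(\log d)$ bits of communication, which is the order of the cost of teleporting the state.
\end{abstract}

\maketitle

\section{Introduction}

In \emph{correlated sampling}, separated parties are given nearby descriptions of an object and must jointly produce it without communicating. When the object is a sample from a probability distribution, shared randomness suffices for any fixed number of parties \cite{KT,Hol}. When it is a pure state $\psi\in\C^d\otimes\C^d$ which both parties know exactly, van Dam and Hayden \cite{vDH} showed that they can extract it from a single ``embezzling'' state which does not depend on $\psi$. Dinur, Steurer, and Vidick \cite{DSV} made this robust. If one party is given $\psi$ and the other $\varphi$, they can prepare $\psi$ with error
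\[O\big(\norm{\psi-\varphi}^{1/6}\big)+o(1),\]
where the last term vanishes as the shared state grows and the implied constant is independent of $d$.

The independence of $d$ is what makes their lemma useful. In the analysis of repeated nonlocal games it is applied to states derived from the players' strategy, and the dimension of those states cannot be bounded. The lemma and its variants are used in this way for projection games in \cite{DSV}, and for general two-player games by Yuen \cite{Yuen} and Jain \cite{Jain}. For three or more entangled players, repetition theorems have been proved by other means for special classes, including free games \cite{CWY} and the bias of XOR games \cite{ZWH}.

Embezzlement itself does extend to more parties. Leung, Toner, and Watrous \cite{LTW} constructed universal embezzling families for every number of parties, and van Luijk, Stottmeister, and Wilming \cite{vLSW} studied multipartite embezzling states of infinite systems. These constructions assume that all the parties know the same target. Can they be made robust, as in the bipartite case? We have not found this question answered, or stated as a conjecture, in the literature. In this paper we answer it in the negative.

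Say that a three-party protocol has \emph{fidelity $F$ at accuracy $\delta$} in dimension $d$ if, whenever $\psi\in(\C^d)^{\otimes3}$ is a unit vector and each party is given a unit vector within distance $\delta$ of $\psi$, the joint output $\rho$ satisfies $\langle\psi,\rho\psi\rangle\geq F$. The shared state is arbitrary and need not be returned. Precise definitions are in Section~\ref{sec:protocols}. We prove:

\begin{theorem}\label{thm:main}
Let $d\geq72$. No three-party protocol without communication has fidelity $1-10^{-7}$ at accuracy $2/\sqrt d$ in dimension $d$. This holds even if the parties act through commuting von Neumann algebras on an infinite-dimensional space.
\end{theorem}

Conversely, accuracy of order $d^{-3/2}$ is enough, because the parties can then agree classically on one description (Theorem~\ref{thm:upper}). So for states on $n$ qubits per party and a small constant error, the accuracy required is $2^{-\Theta(n)}$ for three parties, and constant for two.

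When the accuracy is a constant the failure is more severe, and a little communication does not repair it.

\begin{theorem}\label{thm:comm}
Let $d$ be a power of $2$ and let $0<\delta\leq1$. If a finite-dimensional three-party protocol using $q$ bits of communication has fidelity $F$ at accuracy $\delta$ in dimension $d$, then
\[F\leq 5\cdot2^q\,d^{-\delta^2/48}.\]
\end{theorem}

One party can always prepare her own description and teleport two of the shares, achieving fidelity $1-\delta^2$ with $4\log_2d$ bits. For fixed $\delta<1$ this is therefore optimal up to a constant factor. Both theorems remain true when the second and third parties are promised the exact target. They extend to any larger number of parties, since we may give the extra parties a fixed product state and merge them with the third.

The proof of Theorem~\ref{thm:main} attaches three reflections to the shared state, one for each party. They are fixed before the target is chosen. If the parties can prepare a state built from a three-edge-colored graph, these reflections must approximately permute certain vectors according to the three color classes. We take the graph to be an expander and attach one bit of the target to half of its vertices. Expansion then forces a typical vector to be sensitive to a typical bit, although a single bit hardly changes the target. With two parties there would be only two color classes, whose union is never an expander.

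The real subspaces defining our reflections are familiar from modular theory \cite{RvD}. The idea that a local conversion must intertwine operators attached to the source and the target appears in work on secure non-interactive simulation of classical correlations \cite{ANPPPR,KMN}. The states in Theorem~\ref{thm:comm} are built from the bases of Khot and Vishnoi \cite{KV}, and the hypercontractive estimate there follows Buhrman, Regev, Scarpa, and de Wolf \cite{BRSW}.

Section~\ref{sec:protocols} defines protocols and gives the upper bound. Section~\ref{sec:reflections} introduces the reflections, and Section~\ref{sec:expanders} constructs the states to which we apply them. Theorem~\ref{thm:main} is proved in Section~\ref{sec:sensitivity}. Section~\ref{sec:communication}, which can be read directly after Section~\ref{sec:protocols}, proves Theorem~\ref{thm:comm}.

\section{Notation}\label{sec:notation}

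We write $[d]$ for a fixed set of size $d$ indexing the standard basis of $\C^d$. For $\omega=(a,b,c)\in[d]^3$ we write $\ket\omega=\ket a\otimes\ket b\otimes\ket c$. A \emph{$d$-state} is a unit vector in $(\C^d)^{\otimes3}$. An operator on some of the factors of a tensor product is extended by the identity on the others.

Let $W$ be a finite set and $H$ a Hilbert space. A function $\xi:\{\pm1\}^W\to H$ has Fourier coefficients
\[\hat\xi(S)=\E_\sigma\Big[\xi(\sigma)\prod_{z\in S}\sigma_z\Big]\in H,\qquad S\subseteq W,\]
and Parseval's identity reads $\norm\xi_2^2:=\E_\sigma\norm{\xi(\sigma)}^2=\sum_S\norm{\hat\xi(S)}^2$. We write $\sigma^z$ for $\sigma$ with the sign at $z$ reversed, and define
\[(N\xi)(\sigma)=\E_{z\in W}\,\xi(\sigma^z).\]
Then $\widehat{N\xi}(S)=\mu(S)\hat\xi(S)$, where $\mu(S)=1-2|S|/|W|$.

\section{Protocols}\label{sec:protocols}

\begin{definition}
A \emph{resource} consists of a Hilbert space $H$, three mutually commuting von Neumann algebras $M_1,M_2,M_3$ on $H$, and a unit vector $\Gamma\in H$.

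A \emph{move} of party $i$ is a family $(A_a)_{a\in[d]}$ in $M_i$ with $\sum_aA_a^*A_a=1$. Moves $A,B,C$ of the three parties define an isometry $T:H\to H\otimes(\C^d)^{\otimes3}$ by
\[Th=\sum_{a,b,c}A_aB_bC_ch\otimes\ket{a,b,c}.\]
Their \emph{fidelity} with a $d$-state $\psi$ is $\norm{(1\otimes\bra\psi)T\Gamma}^2$.

A \emph{protocol} is a resource together with a choice, for each party and each $d$-state $\varphi$, of a move which that party makes when given $\varphi$. It has \emph{fidelity $F$ at accuracy $\delta$} if, for all $d$-states $\psi,\varphi_1,\varphi_2,\varphi_3$ with $\norm{\varphi_i-\psi}\leq\delta$, the moves chosen for $\varphi_1,\varphi_2,\varphi_3$ have fidelity at least $F$ with $\psi$.
\end{definition}

No continuity of the moves in $\varphi$ is assumed.

In a \emph{finite-dimensional protocol} the parties share randomness and a state on a finite-dimensional space $H_1\otimes H_2\otimes H_3$. Each applies a quantum channel with output space $\C^d$, and the fidelity is averaged over the randomness. This is a special case of the definition. Indeed, a channel has a Stinespring isometry $H_i\to E\otimes\C^d$, which extends to an isometry $\ell^2\to\ell^2\otimes\C^d$ once $H_i$ and $E$ are embedded in $\ell^2$. The $d$ components of this isometry form a move. Shared randomness is included by tensoring $H$ with the $L^2$ space of a probability space and giving its $L^\infty$ to every party. Communication is considered only in Section~\ref{sec:communication}.

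\begin{theorem}\label{thm:upper}
For every $d$ and every $0<\epsilon<1$ there is a finite-dimensional protocol with fidelity $1-\epsilon$ at accuracy $(\epsilon/d)^{3/2}/48$.
\end{theorem}
\begin{proof}
We use classical correlated sampling in the following form \cite{KT,Hol}. Given a finite set, there are random variables $s_\nu$ on a common probability space, one for each distribution $\nu$ on the set, such that $s_\nu$ has law $\nu$ and $\Pr[s_\nu\neq s_{\nu'}]\leq2\,d_{\mathrm{TV}}(\nu,\nu')$.

Fix a finite $\sqrt{\epsilon/8}$-net of $d$-states, and let the parties share one copy of each of its elements. Let $g$ be a standard Gaussian vector in $(\C^d)^{\otimes3}\cong\mathbb R^{2d^3}$ and let $t=\sqrt\epsilon/(8d^{3/2})$. Write $\nu(\varphi)$ for the law of the net point nearest to $\varphi+tg$. Given $\varphi_i$, party $i$ outputs her share of the state $s_{\nu(\varphi_i)}$.

By Pinsker's inequality, $d_{\mathrm{TV}}(\nu(\varphi_i),\nu(\psi))\leq\delta/(2t)$. So all three parties choose $s_{\nu(\psi)}$, except with probability at most $3\delta/t=\epsilon/2$. The net point nearest to $\psi+tg$ is within $2t\norm g+\sqrt{\epsilon/8}$ of $\psi$, and hence
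\[\E\norm{s_{\nu(\psi)}-\psi}^2\leq8t^2\cdot2d^3+\epsilon/4=\epsilon/2.\]
The result follows because $|\langle s,\psi\rangle|^2\geq1-\norm{s-\psi}^2$ for unit vectors.
\end{proof}

\section{Reflections}\label{sec:reflections}

\subsection{The Reflections of a Resource}
Fix a resource. We may regard $H$ as a real Hilbert space with inner product $\operatorname{Re}\langle\cdot,\cdot\rangle$.

\begin{definition}
Let $P_i$ be the real-orthogonal projection of $H$ onto the closure of $\{X\Gamma\mid X\in M_i,\ X^*=X\}$. The \emph{$i$th reflection} of the resource is $U_i=2P_i-1$.
\end{definition}

Each $U_i$ is a real-linear isometry which depends only on the resource.

\begin{lemma}\label{lem:signs}
If $X\in M_i$ is self-adjoint then $U_i(X\Gamma)=X\Gamma$. If $K$ is a bounded operator commuting with $M_i$ and $K^*=-K$, then $U_i(K\Gamma)=-K\Gamma$.
\end{lemma}
\begin{proof}
The first claim is the definition. For the second, if $X\in M_i$ is self-adjoint then $(XK)^*=-XK$, so $\langle X\Gamma,K\Gamma\rangle$ is purely imaginary. Thus $P_i(K\Gamma)=0$.
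\end{proof}

Given three moves with isometry $T$, and an operator $Z$ on $(\C^d)^{\otimes3}$, write $\widetilde Z=T^*(1\otimes Z)T$. The map $Z\mapsto\widetilde Z$ is linear and respects adjoints.

\begin{lemma}\label{lem:local}
If $Z$ acts only on the $i$th factor, then $\widetilde Z$ belongs to $M_i$ and is determined by $Z$ and the move of party $i$. If $X$ and $Y$ act on different single factors, then $\widetilde{XY}=\widetilde X\widetilde Y$. If $Z$ acts only on the two factors other than the $i$th, then $\widetilde Z$ commutes with $M_i$.
\end{lemma}
\begin{proof}
Since the algebras commute, $T^*(1\otimes X\otimes Y\otimes Z)T$ equals
\[\Big(\sum_{a,a'}X_{aa'}A_a^*A_{a'}\Big)\Big(\sum_{b,b'}Y_{bb'}B_b^*B_{b'}\Big)\Big(\sum_{c,c'}Z_{cc'}C_c^*C_{c'}\Big).\]
Each bracket is $1$ when the corresponding matrix is the identity. The three claims follow, the last by linearity.
\end{proof}

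\subsection{Thin Sets}
For the following states the reflections have a combinatorial description.

\begin{definition}
A non-empty set $\Omega\subseteq[d]^3$ is \emph{thin} if
\begin{itemize}
\item distinct elements of $\Omega$ agree in at most one coordinate, and
\item in each coordinate, each value is taken by at most two elements.
\end{itemize}
For $\omega\in\Omega$, let $r_i\omega$ be the other element with the same $i$th coordinate, or $\omega$ itself if there is none. We write
\[\psi_\Omega=|\Omega|^{-1/2}\sum_{\omega\in\Omega}\ket\omega.\]
\end{definition}

\begin{lemma}\label{lem:intertwine}
Let $\Omega$ be thin, and suppose three moves have fidelity at least $1-\epsilon$ with $\psi_\Omega$. Then there are vectors $\theta_\omega\in H$, for $\omega\in\Omega$, with the following properties.
\begin{enumerate}
\item For all scalars $c_\omega$, $\norm{\sum_\omega c_\omega\theta_\omega}^2\leq|\Omega|^{-1}\sum_\omega|c_\omega|^2$.
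\item If $\sum_jZ_j^*Z_j\leq1$ and $Z_j\psi_\Omega=|\Omega|^{-1/2}\sum_{\omega\in\Omega}c_{j\omega}\ket\omega$ for each $j$, then
\[\sum_j\Big\lVert\widetilde Z_j\Gamma-\sum_\omega c_{j\omega}\theta_\omega\Big\rVert^2\leq\epsilon.\]
\item For $i=1,2,3$, $\ \sum_\omega\norm{U_i\theta_\omega-\theta_{r_i\omega}}^2\leq6\epsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $J=(1\otimes\bra{\psi_\Omega})T\Gamma$. Then $\norm J\leq1$ and
\[T\Gamma=J\otimes\psi_\Omega+\Delta,\qquad\norm\Delta^2\leq\epsilon.\]
Set $\theta_\omega=|\Omega|^{-1/2}\,T^*(J\otimes\ket\omega)$. Property (1) holds because $T^*$ is a contraction. In (2) the $j$th difference is $T^*Z_j\Delta$, and $\sum_j\norm{Z_j\Delta}^2\leq\norm\Delta^2$.

For (3), fix $i$ and consider the orbits of $r_i$. For an orbit $O$, let $X_O$ be the projection in the $i$th factor onto the common $i$th coordinate of the elements of $O$. These projections are mutually orthogonal, and $X_O\psi_\Omega=|\Omega|^{-1/2}\sum_{\omega\in O}\ket\omega$. By (2),
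\[\sum_{\omega\in O}\theta_\omega=\widetilde X_O\Gamma+e_O,\qquad\sum_O\norm{e_O}^2\leq\epsilon.\]

Write $\omega^\circ$ for $\omega$ with its $i$th coordinate deleted. Since $\Omega$ is thin, $\omega^\circ$ determines $\omega$. For an orbit $O=\{\omega,\omega'\}$ of size two, let
\[K_O=\ket{\omega^\circ}\bra{\omega'^\circ}-\ket{\omega'^\circ}\bra{\omega^\circ}.\]
This is a skew-adjoint operator on the other two factors, and
\[K_O\psi_\Omega=|\Omega|^{-1/2}(\ket\omega-\ket{\omega'}).\]
The operators $K_O^*K_O$ are mutually orthogonal projections. By (2) again,
\[\theta_\omega-\theta_{\omega'}=\widetilde K_O\Gamma+e'_O,\qquad\sum_O\norm{e'_O}^2\leq\epsilon.\]

By Lemmas~\ref{lem:signs} and~\ref{lem:local}, $U_i$ fixes $\widetilde X_O\Gamma$ and negates $\widetilde K_O\Gamma$. If $O=\{\omega\}$, it follows that $\norm{U_i\theta_\omega-\theta_\omega}^2\leq4\norm{e_O}^2$. If $O=\{\omega,\omega'\}$, put $x=U_i\theta_\omega-\theta_{\omega'}$ and $y=U_i\theta_{\omega'}-\theta_\omega$. Then
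\[x+y=(U_i-1)e_O,\qquad x-y=(U_i+1)e'_O,\]
so $\norm x^2+\norm y^2\leq2\norm{e_O}^2+2\norm{e'_O}^2$. Summing over the orbits gives at most $4\epsilon+2\epsilon$.
\end{proof}

\section{States from Expanders}\label{sec:expanders}

Marcus, Spielman, and Srivastava \cite{MSS} proved that every regular bipartite Ramanujan graph has a Ramanujan $2$-lift. Starting from $K_{3,3}$, this gives, for each $m=6\cdot2^k$, a simple cubic bipartite graph $G_0$ on $m$ vertices whose second largest adjacency eigenvalue is at most $2\sqrt2$. By K\H{o}nig's theorem its edges can be properly colored with the colors $1,2,3$.

\begin{definition}
Let $G$ be obtained from $G_0$ by replacing each edge of color $1$ with a path of three edges, colored $1,2,1$. Write $V$ for the vertex set of $G$ and $W\subseteq V$ for the set of new vertices.
\end{definition}

The graph $G$ is simple, $|W|=m$, and $|V|=2m$. Each vertex $v$ lies on exactly one edge $e_1(v)$ of color $1$ and one edge $e_2(v)$ of color $2$. It lies on an edge $e_3(v)$ of color $3$ exactly when $v\notin W$.

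\begin{lemma}\label{lem:poincare}
Let $(p_v)_{v\in V}$ be vectors in a Hilbert space and let $\bar p$ be their average over $V\setminus W$. Then
\[\sum_{v\in V}\norm{p_v-\bar p}^2\leq56\sum_{uv\in E(G)}\norm{p_u-p_v}^2.\]
\end{lemma}
\begin{proof}
Call the sum on the right $D$. The corresponding sum over the edges of $G_0$ is at most $3D$. The Laplacian of $G_0$ has spectral gap at least $3-2\sqrt2>1/6$, so the vertices of $G_0$ contribute at most $18D$ to the left side. The edges of color $1$ in $G$ match $W$ with $V\setminus W$, so $W$ contributes at most $2\cdot18D+2D$.
\end{proof}

\begin{definition}
For $\sigma\in\{\pm1\}^W$, $v\in V$, and $a\in\{\pm1\}$, let
\[\omega_\sigma(v,a)=\big((e_1(v),a),\ (e_2(v),a),\ \ell_\sigma(v,a)\big),\]
where
\[\ell_\sigma(v,a)=\begin{cases}
(e_3(v),a)&\text{if }v\notin W,\\
(v,a)&\text{if }v\in W\text{ and }\sigma_v=1,\\
(v,1)&\text{if }v\in W\text{ and }\sigma_v=-1.
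\end{cases}\]
Let $\Omega_\sigma$ be the set of these $4m$ triples, and let $\psi_\sigma=\psi_{\Omega_\sigma}$.
\end{definition}

Informally, each party sees one edge at $v$ together with the bit $a$, and $\sigma_v$ decides whether the third party sees the bit at a vertex $v\in W$. The three coordinates have $2m$, $2m$, and $3m$ possible values. When $d\geq3m$ we identify these values with elements of $[d]$, in a way that does not depend on $\sigma$.

\begin{lemma}\label{lem:family}
Each $\Omega_\sigma$ is thin. If $vv'$ is an edge of color $i$, then $r_i$ sends $\omega_\sigma(v,a)$ to $\omega_\sigma(v',a)$. If $z\in W$, then $r_3$ sends $\omega_\sigma(z,a)$ to $\omega_\sigma(z,\sigma_za)$, and
\[\norm{\psi_\sigma-\psi_{\sigma^z}}^2=\frac1{2m}.\]
\end{lemma}
\begin{proof}
For $v\neq v'$, the triples $\omega_\sigma(v,a)$ and $\omega_\sigma(v',a')$ agree in coordinate $i$ exactly when $a=a'$ and $vv'$ is an edge of color $i$. As $G$ is simple, this happens for at most one $i$. The triples $\omega_\sigma(v,1)$ and $\omega_\sigma(v,-1)$ differ in the first two coordinates, and agree in the third exactly when $v\in W$ and $\sigma_v=-1$. This proves thinness and the description of the $r_i$. Finally, reversing $\sigma_z$ changes only the triple $\omega_\sigma(z,-1)$, so the squared distance is $2/(4m)$.
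\end{proof}

\section{Sensitivity}\label{sec:sensitivity}

We now let $\sigma$ vary. The next lemma says that if fixed isometries act as the graph prescribes for every $\sigma$, then the vectors they act on are nearly annihilated by averaging over single sign changes.

Given functions $\xi_v:\{\pm1\}^W\to H$ for $v\in V$, define
\[\xi_v^{(i)}(\sigma)=\begin{cases}
\xi_{v'}(\sigma)&\text{if $vv'$ is an edge of color $i$},\\
\sigma_v\,\xi_v(\sigma)&\text{if $i=3$ and $v\in W$}.
\end{cases}\]

\begin{lemma}\label{lem:sensitive}
Let $U_1,U_2,U_3$ be real-linear isometries of $H$. Suppose that $\norm{\xi_v}_2^2\leq1/(2m)$ for every $v$, and that
\[\sum_{v\in V}\norm{U_i\xi_v-\xi_v^{(i)}}_2^2\leq12\epsilon\qquad(i=1,2,3).\]
Then
\[\Big(\sum_{v\in V}\norm{N\xi_v}_2^2\Big)^{1/2}\leq\Big(\frac1m+97\sqrt\epsilon\Big)^{1/2}+32\sqrt\epsilon.\]
\end{lemma}
\begin{proof}
We work in the space of real functions on the subsets of $W$, with the $\ell^2$ norm. Put $p_v(S)=\norm{\hat\xi_v(S)}$, and let $\tau_z$ be the isometry given by $(\tau_zp)(S)=p(S\mathbin{\triangle}\{z\})$.

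Fourier coefficients are real linear combinations of values, so the coefficient of $U_i\xi_v$ at $S$ is $U_i\hat\xi_v(S)$, which has norm $p_v(S)$. The coefficient of $\sigma_z\xi_z$ at $S$ has norm $(\tau_zp_z)(S)$. By Parseval's identity and the triangle inequality,
\[\sum_{uv\in E(G)}\norm{p_u-p_v}^2\leq18\epsilon,\qquad\sum_{z\in W}\norm{p_z-\tau_zp_z}^2\leq12\epsilon.\]
In the first bound we used that each edge is counted twice in the hypothesis. Lemma~\ref{lem:poincare} now gives a vector $\bar p$ with $\norm{\bar p}^2\leq1/(2m)$ and
\begin{equation}\label{eq:common}
\Big(\sum_{v\in V}\norm{p_v-\bar p}^2\Big)^{1/2}\leq\sqrt{1008\,\epsilon}\leq32\sqrt\epsilon.
\end{equation}
Therefore
\begin{equation}\label{eq:shift}
\Big(\sum_{z\in W}\norm{\bar p-\tau_z\bar p}^2\Big)^{1/2}\leq(64+\sqrt{12})\sqrt\epsilon\leq68\sqrt\epsilon.
\end{equation}

Let $\chi_z(S)$ be $-1$ if $z\in S$ and $1$ otherwise, so that $\mu=\E_z\chi_z$. For $y\neq z$, let $Q$ be multiplication by $\chi_y\chi_z$. It anticommutes with $\tau_z$, so $\langle Q\tau_z\bar p,\tau_z\bar p\rangle=-\langle Q\bar p,\bar p\rangle$, and hence
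\[\langle Q\bar p,\bar p\rangle=\tfrac12\langle Q(\bar p-\tau_z\bar p),\bar p+\tau_z\bar p\rangle\leq\norm{\bar p}\,\norm{\bar p-\tau_z\bar p}.\]
We average over independent $y,z\in W$, which coincide with probability $1/m$. By \eqref{eq:shift},
\[\norm{\mu\bar p}^2\leq\frac{\norm{\bar p}^2}m+68\norm{\bar p}\sqrt{\frac\epsilon m}\leq\frac1{2m}\Big(\frac1m+97\sqrt\epsilon\Big).\]
Since $\norm{N\xi_v}_2=\norm{\mu p_v}$, $|\mu|\leq1$, and $|V|=2m$, the lemma follows from this bound and \eqref{eq:common}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m=6\cdot2^k$ be largest with $3m\leq d$. Then $m\geq24$ and $6m>d$, so by Lemma~\ref{lem:family},
\[\norm{\psi_\sigma-\psi_{\sigma^z}}<\sqrt{3/d}<2/\sqrt d.\]
Put $\epsilon=10^{-7}$, and suppose some protocol has fidelity $1-\epsilon$ at accuracy $2/\sqrt d$.

For an edge $e$ of color $1$ and an edge $f$ of color $2$, define operators on the first and second factors respectively by
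\[X_e=\sum_{a=\pm1}a\,\ket{e,a}\bra{e,a},\qquad Y_f=\sum_{a=\pm1}a\,\ket{f,a}\bra{f,a}.\]
Let $\alpha_e(\sigma)=\widetilde X_e\Gamma$ when the first party is given $\psi_\sigma$, and let $\beta_f(\sigma)=\widetilde Y_f\Gamma$ when the second party is given $\psi_\sigma$. By Lemma~\ref{lem:local}, these vectors do not depend on what the other parties are given. As $\sum_eX_e^2\leq1$, we have
\begin{equation}\label{eq:alpha}
\sum_e\norm{\alpha_e}_2^2\leq1.
\end{equation}

First give $\psi_\sigma$ to all three parties. Let $\theta_\omega$ be the vectors from Lemma~\ref{lem:intertwine}, and set
\[\xi_v(\sigma)=\theta_{\omega_\sigma(v,1)}-\theta_{\omega_\sigma(v,-1)}.\]
Part (1) of that lemma gives $\norm{\xi_v(\sigma)}^2\leq2/(4m)$. Part (3) and Lemma~\ref{lem:family} give
\[\sum_v\norm{U_i\xi_v(\sigma)-\xi_v^{(i)}(\sigma)}^2\leq12\epsilon.\]
The reflections $U_i$ do not depend on $\sigma$, so Lemma~\ref{lem:sensitive} applies and yields
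\[\Big(\sum_v\norm{N\xi_v}_2^2\Big)^{1/2}\leq\Big(\frac1{24}+97\sqrt\epsilon\Big)^{1/2}+32\sqrt\epsilon<0.29.\]
Part (2), applied to the operators $Y_f$, gives
\[\sum_{f=uv}\norm{\beta_f-\xi_u-\xi_v}_2^2\leq\epsilon.\]
The edges of color $2$ partition $V$ and $N$ is a contraction, so
\begin{equation}\label{eq:beta}
\Big(\sum_f\norm{N\beta_f}_2^2\Big)^{1/2}\leq0.29\sqrt2+\sqrt\epsilon<0.42.
\end{equation}

Next give $\psi_\sigma$ to the first party and $\psi_{\sigma^z}$ to the other two, with target $\psi_{\sigma^z}$. Consider
\[Z=\sum_{v\in V}X_{e_1(v)}Y_{e_2(v)}.\]
The pair $(e_1(v),e_2(v))$ determines $v$, so $Z$ is diagonal with entries in $\{0,\pm1\}$. It fixes $\psi_{\sigma^z}$, and therefore $Z\geq2\ket{\psi_{\sigma^z}}\bra{\psi_{\sigma^z}}-1$. By Lemma~\ref{lem:local} and the assumed fidelity,
\[1-2\epsilon\leq\langle\Gamma,\widetilde Z\Gamma\rangle=\sum_v\big\langle\alpha_{e_1(v)}(\sigma),\,\beta_{e_2(v)}(\sigma^z)\big\rangle.\]
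Average over $\sigma$ and $z$. Each edge has two endpoints, so Cauchy--Schwarz, \eqref{eq:alpha}, and \eqref{eq:beta} give
\[1-2\epsilon\leq\sum_v\norm{\alpha_{e_1(v)}}_2\,\norm{N\beta_{e_2(v)}}_2\leq\sqrt2\cdot\sqrt2\cdot0.42=0.84,\]
a contradiction. In both cases the second and third parties were given the exact target.
\end{proof}

\section{Communication}\label{sec:communication}

We now allow the parties in a finite-dimensional protocol to write a total of $q$ bits on a common blackboard before producing their outputs, the next writer being determined by the bits already written. Quantum messages can be teleported, at a cost of two bits per qubit.

Identify $[d]$ with $\mathbb F_2^r$, and let $\chi$ range over the $d$ characters of this group. For $f\in\{\pm1\}^d$ put $v_f=d^{-1/2}\sum_xf(x)\ket x$. The vectors $v_{f\chi}$ form an orthonormal basis; these are the bases of \cite{KV}. Our targets are the GHZ states
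\[\Phi_f=d^{-1/2}\sum_\chi v_{f\chi}^{\otimes3}=\frac1d\sum_{x+y+z=0}f(x)f(y)f(z)\ket{x,y,z}.\]
Note that $\Phi_{f\chi}=\Phi_f$.

Fix $0<\eta\leq1/2$. Throughout this section $f$ is uniformly random, $h$ is independent of $f$ with independent entries equal to $-1$ with probability $\eta$ and to $1$ otherwise, and $g=fh$.

\begin{lemma}\label{lem:noise}
Let $(\rho_f)$ and $(\rho'_f)$ be families of density matrices on $\C^d$ with $\rho_{f\chi}=\rho_f$ and $\rho'_{f\chi}=\rho'_f$ for all $f$ and $\chi$. Then
\[\E\sum_\chi\langle v_{f\chi},\rho_gv_{f\chi}\rangle\langle v_{f\chi},\rho'_fv_{f\chi}\rangle\leq6d^{-\eta}.\]
\end{lemma}
\begin{proof}
Let $p(f)=\langle v_f,\rho_fv_f\rangle$ and $p'(f)=\langle v_f,\rho'_fv_f\rangle$. Both take values in $[0,1]$, and both have mean $1/d$, since $\sum_\chi p(f\chi)=\sum_\chi p'(f\chi)=1$. The pair $(f\chi,g\chi)$ has the same law as $(f,g)$, so the quantity to be bounded is
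\[d\,\E\big[\langle v_f,\rho_gv_f\rangle\,p'(f)\big].\]
Put $\lambda=1-2\eta$ and $w=v_f-\lambda v_g$. Then
\[\langle v_f,\rho_gv_f\rangle\leq2p(g)+2\langle w,\rho_gw\rangle.\]

The strings $f$ and $g$ are $\lambda$-correlated. The two-function hypercontractive inequality \cite{OD} states that $\E[p(g)p'(f)]\leq\norm p_{1+\lambda}\norm{p'}_{1+\lambda}$ for such a pair. Each norm is at most $d^{-1/(1+\lambda)}$, so the first term contributes at most
\[2d^{1-2/(1+\lambda)}=2d^{-\eta/(1-\eta)}\leq2d^{-\eta}.\]

Conditionally on $g$, the coordinates of $\sqrt d\,w$ are independent and real, with mean $0$, variance at most $1$, and fourth moment at most $4$. Expanding the fourth power gives $\E[|\langle u,w\rangle|^4\mid g]\leq4/d^2$ for every unit vector $u$. Diagonalizing $\rho_g$ and using convexity, we get $\E\langle w,\rho_gw\rangle^2\leq4/d^2$. Since $\E\,p'(f)^2\leq1/d$, Cauchy--Schwarz shows that the second term contributes at most $4d^{-1/2}\leq4d^{-\eta}$.
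\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comm}]
Take $\eta=\delta^2/24$. Give $\Phi_g$ to the first party and $\Phi_f$ to the other two, with target $\Phi_f$. If a fraction $t$ of the entries of $h$ are $-1$, then
\[\langle\Phi_f,\Phi_g\rangle=\E_{x+y+z=0}\,h(x)h(y)h(z)\geq1-6t,\]
so $\norm{\Phi_f-\Phi_g}^2\leq12t$. By Markov's inequality this is at most $24\eta=\delta^2$ with probability at least $1/2$. The average fidelity is therefore at least $F/2$.

We remove the communication by guessing the transcript with shared randomness. Each party acts as though the guess were on the blackboard, ignoring the bits she would actually have written. For each guess, the resulting output state dominates the unnormalized output of the original protocol on that transcript. The average fidelity is now at least $2^{-q-1}F$. By averaging, we may fix the shared randomness and take the shared state to be a unit vector $\Gamma\in H_1\otimes H_2\otimes H_3$.

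Write $\Lambda_{i,f}$ for the channel applied by party $i$ when given $\Phi_f$, so that $\Lambda_{i,f\chi}=\Lambda_{i,f}$. Let $\Pi_f$ be the projection onto $v_f$, and set
\[R_1^\chi=\Lambda_{1,g}^*(\Pi_{f\chi}),\qquad R_2^\chi=\Lambda_{2,f}^*(\Pi_{f\chi}),\qquad R_3^\chi=\Lambda_{3,f}^*(\Pi_{f\chi}).\]
For each $i$ these are positive operators which sum over $\chi$ to the identity. Since $\ket{\Phi_f}\bra{\Phi_f}\leq\sum_\chi\Pi_{f\chi}^{\otimes3}$, the average fidelity is at most the largest eigenvalue $\kappa$ of the positive operator
\[L=\E\sum_\chi R_1^\chi\otimes R_2^\chi\otimes R_3^\chi.\]

An eigenvalue of $L$ is bounded by its operator norm with respect to any norm on $H_1\otimes H_2\otimes H_3$. We use the projective tensor norm, whose unit ball is the convex hull of the products of unit vectors. Thus there are unit vectors $u_1,u_2,u_3$, independent of $f$ and $g$, such that
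\begin{align*}
\kappa&\leq\E\sum_\chi\prod_{i=1}^3\norm{R_i^\chi u_i}
\leq\E\sum_\chi\prod_{i=1}^3\langle u_i,R_i^\chi u_i\rangle^{1/2}\\
&\leq\Big(\E\sum_\chi\langle u_1,R_1^\chi u_1\rangle\langle u_2,R_2^\chi u_2\rangle\Big)^{1/2}.
\end{align*}
The last step is Cauchy--Schwarz together with $\sum_\chi\langle u_3,R_3^\chi u_3\rangle=1$. Lemma~\ref{lem:noise}, with $\rho_f=\Lambda_{1,f}(\ket{u_1}\bra{u_1})$ and $\rho'_f=\Lambda_{2,f}(\ket{u_2}\bra{u_2})$, gives $\kappa\leq\sqrt6\,d^{-\eta/2}$. Hence
\[F\leq2^{q+1}\sqrt6\,d^{-\eta/2}\leq5\cdot2^q\,d^{-\delta^2/48}.\qedhere\]
\end{proof}

\section{Conclusion}

Theorems~\ref{thm:main} and~\ref{thm:upper} show that the accuracy three parties need for a small constant error is polynomially small in the dimension, but they do not determine the exponent, which lies between $1/2$ and $3/2$. Our hard states have only $O(d)$ non-zero amplitudes. For states with $d^3$ independent amplitudes, each party's operators reach only a small part of the ambient space, and we do not know a substitute for Lemma~\ref{lem:intertwine}. We also do not know whether Theorem~\ref{thm:comm} holds for commuting-operator protocols, since its proof uses an eigenvector of finite projective norm.

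Neither theorem is a counterexample to parallel repetition for entangled multiplayer games. They show that a proof for three players cannot rely only on each player knowing the relevant state approximately. It would be interesting to characterize the families of tripartite states for which such knowledge does suffice.

\end{document}
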